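\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}

\begin{document}

\begin{center}
{\Large Uniform asymptotics of first passage time densities\\
for one-dimensional diffusions:\\ a necessary and sufficient condition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Uchiyama found the asymptotic form of the density of the first passage time of a Bessel process to a level $a>0$, uniformly in the starting point $x>a$. We write his formula in terms that make sense for a general diffusion on the half line and determine exactly when it holds. The condition is $g*g(t)\sim 2g(t)\int_0^tg$, where $g(t)$ is the transition density from $a$ to $a$. If the formula holds for one starting point, then it holds uniformly, and so does a two-point version for the killed transition density. We also give an error bound with an absolute constant that does not require the condition, and an explicit uniform formula for every continuous drift $b$ such that $xb(x)$ converges.\footnote{{\it Key words}: first passage time, uniform asymptotics, linear diffusion, subexponential density.}
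\end{abstract}

\section{Introduction and main results}

Let $\sigma_a$ be the first passage time to $a>0$ of a diffusion on the half line, and put
$$q(x,t)=q(x,t;a)=\frac{d}{dt}P_x[\sigma_a\le t]\qquad(x>a,\ t>0).$$
For Bessel processes, Byczkowski, Ma\l ecki and Ryznar \cite{BMR} found the order of magnitude of $q$, and Hamana and Matsumoto \cite{HM} found its asymptotic form for fixed $x$. Uchiyama obtained the asymptotic form uniformly in $x$. We say that an asymptotic equivalence holds {\it as $x\vee t\to\infty$} if it holds along every sequence with $\max\{x,t\}\to\infty$. This covers both $t\to\infty$ uniformly in $x>a$ and $x\to\infty$ uniformly in $t>0$.

\begin{Thm}[\cite{U}, Theorem 2]\label{TU}
For the Bessel process of order $\nu>0$, as $x\vee t\to\infty$,
\begin{equation}\label{uch}
q(x,t)\sim\Big(\frac ax\Big)^{\nu}\,\frac{e^{-(x^2+a^2)/2t}}{2tK_\nu(ax/t)}\,\Big[1-\Big(\frac ax\Big)^{2\nu}\Big].
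\end{equation}
For $\nu=0$ the same holds without the last factor if $x>\sqrt t$, while $q(x,t)\sim2\log(x/a)\,e^{-x^2/2t}/(t\log^2t)$ if $x\le\sqrt t$.
\end{Thm}

Later work gives further terms for the tail of $\sigma_a$ (\cite{HKS}, \cite{tails}) and asymptotics of killed Bessel and Brownian transition densities (\cite{Bo}, \cite{U2}). For other diffusions, the closest results we know concern fixed points. Salminen and Vallois \cite{SV} treat the tail of $\sigma_a$ in the recurrent case under a subexponentiality assumption, and Kasahara and Kotani \cite{KK} treat transition densities for Bessel-like drifts.

The proof of Theorem \ref{TU} uses the explicit Laplace transform of $\sigma_a$ and the additivity of squared Bessel processes. Our purpose is to replace the Bessel hypothesis by the weakest possible one.

\medskip
Let $X$ be a regular diffusion on the half line with generator $\cL=\frac{d}{dm}\frac{d}{dS}$. The speed measure $m$ has no atoms, the scale is normalized by $S(a)=0$, and $X$ is killed if it reaches $\infty$. Put
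$$M(x)=m((0,x]),\qquad T(x)=\int_0^xM\,dS .$$
We suppose that the origin is an entrance or an instantaneously reflecting boundary, so that $T(x)<\infty$. This does not restrict the functions $q$ under study, since $q$ depends only on the coefficients on $[a,\infty)$.

Let $p_t(x,y)$ be the transition density of $X$ with respect to $m$, and $p^a_t(x,y)$ that of $X$ killed at $a$. Their Laplace transforms are $G_\la(x,y)$ and $G^a_\la(x,y)$. Put
$$g(t)=p_t(a,a),\qquad U(t)=\int_0^tg(s)ds,\qquad G_\la=G_\la(a,a),$$
$$H_\la(x)=1-E_x[e^{-\la\sigma_a}]\,E_a[e^{-\la\sigma_x}]=1-\frac{G_\la(x,a)^2}{G_\la(x,x)\,G_\la}.$$
With
$$\la=\la(x,t)=\frac1t\vee\frac{\partial}{\partial t}\log p_t(x,a),$$
consider the formulae
\begin{align}
q(x,t)&\sim\frac{p_t(x,a)}{G_\la}\,H_\la(x),\label{F1}\\
p^a_t(x,y)&\sim p_t(x,y)\,H_\la(x)H_\la(y)\qquad(a<y\le x).\label{F2}
\end{align}
Their right-hand sides involve only the process without killing. Here is our main result.

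\begin{Thm}\label{main}
The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] As $t\to\infty$,
\begin{equation}\tag{C}
\int_0^tg(s)g(t-s)\,ds\sim2g(t)U(t).
\end{equation}
\item[\rm(b)] For some fixed $x>a$, formula \eqref{F1} holds as $t\to\infty$.
\item[\rm(c)] Formula \eqref{F1} holds as $x\vee t\to\infty$.
\item[\rm(d)] Formula \eqref{F2} holds as $x\vee t\to\infty$, uniformly in $y\in(a,x]$.
\end{itemize}
\end{Thm}

\noindent{\sc Remark 1.} (i) For the Bessel process, with $m(dx)=2x^{2\nu+1}dx$,
$$p_t(x,a)=\frac{e^{-(x^2+a^2)/2t}}{2t(ax)^\nu}I_\nu\Big(\frac{ax}t\Big),\qquad G_{v^2/2}=a^{-2\nu}I_\nu(av)K_\nu(av).$$
For $v=x/t$ their quotient is exactly the product of the first two factors in \eqref{uch}, and the last factor is $H_0(x)$. The shape of \eqref{F1} was suggested by Part 4 of the proof in \cite{U}, where a convolution identity is used to identify a limit.

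(ii) If $X$ is transient, (C) says that $g/U(\infty)$ is a subexponential density (cf.\ \cite{CNW}). It does not require polynomial decay. For instance, it holds if $-\log g$ is regularly varying with index in $(0,1)$. This follows by dominated convergence, because log-convexity gives $g(t-s)/g(t)\le g(s)/g(2s)$ for $s\le t/2$.

\medskip
Away from the diagonal, (C) is not needed and the error has a bound that is the same for all diffusions. This is the first step towards Theorem \ref{main}.

\begin{Thm}\label{univ}
Let $a\le y<x$, $t>0$ and $\beta=\partial_t\log p_t(x,y)$. Let $N$ be the number of Dirichlet eigenvalues of $-\cL$ on $(y,x)$ that do not exceed $\beta/2$. If $N\ge20$, then
$$\bigg|\frac{q(x,t)\,G_\beta}{p_t(x,a)}-1\bigg|\le\frac{20}N\quad(y=a),\qquad
\bigg|\frac{p^a_t(x,y)}{p_t(x,y)H_\beta(y)}-1\bigg|\le\frac{20}N\quad(y>a).$$
\end{Thm}

\noindent{\sc Remark 2.} The order $1/N$ is best possible. For the Bessel process with $\nu=1/2$, $y=a$, $t=1$ and $x\to\infty$, the explicit formulae give an error $\sim1/(2x^2)$, while $N\sim x^2/(\pi\sqrt2)$.

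\medskip
Under a doubling assumption, (C) can be read off the coefficients. We have no such translation in general.

\begin{Cor}\label{coef}
{\rm(i)} Suppose that $T(\infty)=\infty$ and that $W=M\circ T^{-1}$ satisfies $W(2t)=O(W(t))$ as $t\to\infty$. Then {\rm(a)--(d)} hold if and only if $T(x)=o(S(x)M(x))$ as $x\to\infty$. In particular they hold if $X$ is transient.

{\rm(ii)} Let $\cL=\frac12\frac{d^2}{dx^2}+b(x)\frac d{dx}$ with $-1<\liminf 2xb(x)\le\limsup2xb(x)<\infty$ as $x\to\infty$. Then {\rm(a)--(d)} hold if and only if $xS'(x)=o(S(x))$. This is the case if $\liminf2xb(x)\ge1$.
\end{Cor}

When $xb(x)$ converges, the asymptotic form can be made explicit. No rate of convergence is required.

\begin{Thm}\label{expl}
Let $\cL=\frac12\frac{d^2}{dx^2}+b(x)\frac d{dx}$ on $[a,\infty)$, where $b$ is continuous and $2xb(x)\to2\nu+1$ for some real $\nu$. Put $w(x)=\exp(2\int_a^xb)$, $S(x)=\int_a^xdy/w(y)$ and $\bar x=x\vee\sqrt t$. For $v>0$ the limit
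$$\Lambda(v)=\lim_{x\to\infty}v\sqrt{w(x)}\,e^{vx}E_x[e^{-v^2\sigma_a/2}]$$
exists in $(0,\infty)$, and as $x\vee t\to\infty$,
\begin{equation}\label{F3}
q(x,t)\sim\Lambda\Big(\frac{\bar x}t\Big)\,\frac{e^{-(x^2+a^2)/2t}}{\sqrt{2\pi t\,w(\bar x)}}\;\frac{S(x)}{S(\bar x)}.
\end{equation}
If $\nu\ge0$ and $c_\nu=1/(2^{\nu+1}\Gamma(\nu+1))$, then
\begin{equation}\label{La0}
\Lambda(v)\sim\frac{\sqrt{2\pi}\,c_\nu}{\sqrt{w(1/v)}\,S(1/v)}\qquad(v\downarrow0).
\end{equation}
\end{Thm}

For $b(x)=(2\nu+1)/2x$ we have $\Lambda(v)=\sqrt{\pi v/2a}\,/K_\nu(av)$, and \eqref{F3} reduces to Theorem \ref{TU}.

We prove Theorem \ref{univ} in Section 2 and Theorem \ref{main} in Section 3. Corollary \ref{coef} and Theorem \ref{expl} are proved in Section 4. The letter $C$ denotes constants that may change from line to line. Functions of time are extended by zero to negative times.

Finally, a spectral gap is handled by a change of measure. Let $\mu_0$ be the bottom of the spectrum of $-\cL$, and let $h>0$ solve $\cL h=-\mu_0h$ with the boundary condition at the origin. The diffusion with speed $h^2dm$ and scale $h^{-2}dS$ has transition density $e^{\mu_0t}p_t(x,y)/h(x)h(y)$. Applying Theorem \ref{main} to it shows that \eqref{F1} and \eqref{F2} hold with $\la=(t^{-1}-\mu_0)\vee\partial_t\log p_t(x,a)$ if and only if $e^{\mu_0t}g(t)$ satisfies (C).

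\section{Proof of Theorem \ref{univ}}

We begin with the classical facts that we use; see \cite[Chapter 4]{IM}, \cite[Sections 2, 3]{Ko}, \cite{SV} and \cite{SVY}. In this section $\la$ is a free parameter.

For $0\le y<x$, let $\mu_1(y,x)<\mu_2(y,x)<\cdots$ be the eigenvalues of $-\cL$ on $(y,x)$ with the Dirichlet condition at $x$, and also at $y$ if $y>0$. They decrease when the interval is enlarged. Let $\psi_\la$ and $\chi_\la$ be the solutions of $\cL u=\la u$ for which $(u,du/dS)$ equals $(1,0)$ at $0$ and $(0,1)$ at $a$, respectively. Then
\begin{equation}\label{prod}
\begin{gathered}
\psi_\la(x)=\prod_j\Big(1+\frac\la{\mu_j(0,x)}\Big),\qquad
\chi_\la(x)=S(x)\prod_j\Big(1+\frac\la{\mu_j(a,x)}\Big),\\
\sum_j\frac1{\mu_j(a,x)}\le\sum_j\frac1{\mu_j(0,x)}=T(x).
\end{gathered}
\end{equation}
For $\la>0$ we have $E_x[e^{-\la\sigma_y}]=G_\la(x,y)/G_\la(y,y)$. Put $\phi_\la(x)=E_x[e^{-\la\sigma_a}]$. For $a\le y\le x$,
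\begin{equation}\label{green}
G_\la(x,y)=\psi_\la(x)\psi_\la(y)\int_x^\infty\frac{dS}{\psi_\la^2},\qquad G^a_\la(x,y)=\chi_\la(y)\phi_\la(x).
\end{equation}
There are spectral measures $\rho$ and $\rho_+$ on $[0,\infty)$ such that
\begin{equation}\label{spec}
\begin{aligned}
p_t(x,y)&=\int e^{-\mu t}\psi_{-\mu}(x)\psi_{-\mu}(y)\,\rho(d\mu),\\
p^a_t(x,y)&=\int e^{-\mu t}\chi_{-\mu}(x)\chi_{-\mu}(y)\,\rho_+(d\mu),\\
q(x,t)&=\lim_{y\downarrow a}\frac{p^a_t(x,y)}{S(y)}=\int e^{-\mu t}\chi_{-\mu}(x)\,\rho_+(d\mu).
\end{aligned}
\end{equation}
The L\'evy density of the inverse local time at $a$ is $n=n_++n_-$. Here $n_+(t)=\int e^{-\mu t}\rho_+(d\mu)$, and $n_-$ is the Laplace transform of a measure on $[\mu_1(0,a),\infty)$. With a constant $\kappa\ge0$,
\begin{equation}\label{levy}
\frac1{G_\la}=\la\int_0^\infty e^{-\la t}\,\Pi(t)\,dt,\qquad\Pi(t)=\kappa+\int_t^\infty n(s)ds.
\end{equation}

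We note some consequences. The function $H_\la(y)$ increases in both variables, and
\begin{equation}\label{H}
H_\la(y)=\frac{G^a_\la(y,y)}{G_\la(y,y)}=\frac{\psi_\la(a)^2}{G_\la}\int_a^y\frac{dS}{\psi_\la^2}.
\end{equation}
Both $p_t(y,y)$ and $p^a_t(y,y)$ are completely monotone in $t$. Hence
\begin{equation}\label{ratio}
1\le G_\alpha/G_\beta\le\beta/\alpha,\qquad1\le H_\beta(y)/H_\alpha(y)\le\beta/\alpha\qquad(0<\alpha\le\beta).
\end{equation}
Let $\zeta_y$ be a sum of independent exponential variables with rates $\mu_j(a,y)$, $j\ge1$. By \eqref{prod} and \eqref{green},
\begin{equation}\label{fact}
S(y)\,q(x,t)=E\big[p^a_{t-\zeta_y}(x,y)\big]\qquad(a<y\le x).
\end{equation}
For $y=x$ this is the known factorization of hitting time laws (\cite{Ke}, \cite{Y}).

Now fix $a\le y<x$ and put $f=q(x,\cdot\,;y)$. By the strong Markov property,
\begin{equation}\label{conv}
p_\cdot(x,y)=f*p_\cdot(y,y),\qquad p^a_\cdot(x,y)=f*p^a_\cdot(y,y).
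\end{equation}
The factorization, applied to the level $y$, shows that $f$ is the convolution of a completely monotone function with the density of a sum of exponential variables of rates $\mu_j(y,x)$. That density is log-concave and smooth on $\mathbb R$. In particular $f$ is smooth on $\mathbb R$ and positive on $(0,\infty)$. Put $\ell_y=f'/f$. Below, $h$ is a positive function on $(0,\infty)$ whose Laplace transform $\hat h$ is finite on $(0,\infty)$.

\begin{Lem}\label{shape}
{\rm(i)} For $c>0$ the function $e^{-ct}f(t)$ is unimodal. If $\ell_y(t)>0$, then $\ell_y\ge\ell_y(t)$ on $(0,t]$, and $u=f*h$ satisfies
\begin{equation}\label{up}
u(t)\le f(t)\,\hat h(\ell_y(t)),\qquad u'(t)/u(t)\ge\ell_y(t).
\end{equation}
{\rm(ii)} Let $u=f$ or $u=f*h$. If $\theta\ge\mu_1(y,x)$, then $e^{\theta t}u(t)$ is non-decreasing. If $k\ge1$ and $\theta\ge\mu_{k+1}(y,x)\vee(u'(t)/u(t))$, then
\begin{equation}\label{low}
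u(t-s)\ge u(t)\,e^{-\theta s}\big(1-4\theta^2s^2/k\big)\qquad(s\ge0).
\end{equation}
\end{Lem}

\pf (i) The function $e^{-ct}f(t)$ is the convolution of a log-concave and a decreasing integrable function. It is therefore unimodal by Ibragimov's theorem \cite{Ib}; compare R\"osler \cite{R}. Suppose $\ell_y(s)\vee0<\ell_y(t)$ for some $s<t$. For $c$ strictly between these numbers, the function would strictly decrease at $s$ and increase at $t$, which is impossible. So $f'\ge\ell_y(t)f$ on $(0,t]$, and \eqref{up} follows.

(ii) If $\mu\le\theta$, then $(\la+\theta)/(\la+\mu)$ is the Laplace transform of a positive measure. Hence so is $(\la+\theta)^{k+1}\hat u(\la)$ when $\theta\ge\mu_{k+1}(y,x)$. This means that
$$F(t):=e^{\theta t}u(t)=\int(t-r)_+^k\,\pi(dr)$$
for a positive measure $\pi$. The case $k=0$ gives the first claim. For $k\ge1$, Minkowski's inequality shows that $F^{1/k}$ is convex on $\mathbb R$. Since $F'(t)\le2\theta F(t)$, its tangent at $t$ gives $F(t-s)\ge F(t)(1-2\theta s/k)_+^k$. Now use $(1-z/k)_+^k\ge e^{-z}(1-z^2/k)$ for $z\ge0$. \qed

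\begin{Lem}\label{cm}
Let $h$ be completely monotone, $u=f*h$, $k\ge9$ and $\theta\ge\mu_{k+1}(y,x)\vee\ell_y(t)$. Then
$$u(t)\ge\Big(1-\frac8k\Big)f(t)\,\hat h(\theta),\qquad\frac{u'(t)}{u(t)}\le\frac{k+2}{k-8}\,\theta .$$
\end{Lem}

\pf First let $h(s)=e^{-cs}$ with $c\ge0$. By \eqref{low} for $f$,
$$\frac{u(t)}{f(t)}\ge\frac1{\theta+c}-\frac{8\theta^2}{k(\theta+c)^3}\ge\Big(1-\frac8k\Big)\hat h(\theta).$$
Since $u'=f-cu$, the first inequality also gives
$$\frac{u'(t)}{f(t)}\le\frac\theta{\theta+c}+\frac{8\theta^2c}{k(\theta+c)^3}\le\Big(1+\frac2k\Big)\theta\,\hat h(\theta).$$
The outer members are linear in $h$, so both bounds extend to mixtures of exponentials. Divide the second by the first. \qed

\noindent{\it Proof of Theorem \ref{univ}.} Put $k=N-1$, $\gamma=(k+2)/(k-8)<2$, $\ell=\ell_y(t)$ and $\theta=\ell\vee(\beta/2)$. By \eqref{conv} and Lemma \ref{cm}, $\beta\le\gamma\theta$. This forces $\theta=\ell$, and then $\ell\le\beta\le\gamma\ell$ by \eqref{up}. For each convolution $u=f*h$ in \eqref{conv} we now have
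$$(1-8/k)f(t)\hat h(\ell)\le u(t)\le f(t)\hat h(\ell).$$
By \eqref{H} and \eqref{ratio}, both ratios in the theorem lie between $(1-8/k)/\gamma$ and $(1-8/k)^{-1}$. They thus differ from $1$ by at most
$$\Big(\frac8{N-1}+\frac{10}{N+1}\Big)\vee\frac8{N-9}\le\frac{20}N.$$
\qed

\section{Proof of Theorem \ref{main}}

\noindent{\bf 3.1. Preliminary lemmas.} The first lemma translates (C) into a statement about excursions. In the transient case it is a result of the type of \cite{CNW}. The direct proof below covers the recurrent case as well.

\begin{Lem}\label{exc}
Condition {\rm(C)} is equivalent to
\begin{equation}\label{nplus}
n_+(t)\sim g(t)/G_{1/t}^2\qquad(t\to\infty).
\end{equation}
Under {\rm(C)}, $U$ is slowly varying, $G_{1/t}\sim U(t)$ and $\log g(t)=o(t)$. Moreover there is $\tau=\tau(t)\le t/4$ such that
\begin{equation}\label{tau}
\tau\to\infty,\qquad U(\tau)\sim U(t),\qquad g(t-2\tau)\sim g(t).
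\end{equation}
\end{Lem}

\pf By \eqref{levy}, $g*\Pi\equiv1$, and hence $\Pi U\le1$. Differentiate
$$1=\int_0^{t/2}g(s)\Pi(t-s)ds+\int_0^{t/2}g(t-s)\Pi(s)ds$$
and integrate the term containing $g'$ by parts. This gives
\begin{equation}\label{id}
\int_0^{t/2}g(s)n(t-s)ds+g(t)\int_0^{t/2}D(s)n(s)ds=g(t)\,\Pi(t/2),
\end{equation}
where $D(s)=g(t-s)/g(t)-1$. The function $D$ is convex and increasing, with $D(0)=0$. In particular, for every diffusion,
\begin{equation}\label{nup}
n(t)\le g(t)/U(t/2)^2 .
\end{equation}

Assume (C). If $U(\infty)=\infty$, integration gives $g*U\sim U^2$. Since $U(t)^2-g*U(t)\ge(U(t)-U(t/2))^2$, the function $U$ is slowly varying. This is trivially true if $U(\infty)<\infty$. Karamata's theorems and \eqref{levy} give $G_{1/t}\sim U(t)$ and $\Pi\sim1/U$. Condition (C) now reads
\begin{equation}\label{om}
\omega(t):=\frac1{U(t)}\int_0^{t/2}D(s)g(s)ds\longrightarrow0 .
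\end{equation}
Let $2\tau$ be the largest $s\le t/2$ with $D(s)\le\sqrt\omega$. Then $U(t/2)-U(2\tau)\le\sqrt\omega\,U(t)$, and \eqref{tau} follows. In particular $g(t-1)\sim g(t)$, so $\log g(t)=o(t)$.

By convexity of $D$, \eqref{levy} and \eqref{nup},
\begin{align*}
\int_0^\tau Dn\,ds&\le\frac{D(\tau)}\tau\int_0^\tau\Pi\,ds\le\frac{eD(\tau)}{G_{1/\tau}}=o\Big(\frac1{U(t)}\Big),\\
\int_\tau^{t/2}Dn\,ds&\le\frac{\omega U(t)}{U(\tau/2)^2}=o\Big(\frac1{U(t)}\Big),\\
\int_\tau^{t/2}g(s)n(t-s)ds&\le\frac{g(t)}{U(t/4)^2}\int_\tau^{t/2}(1+D)g\,ds=o\Big(\frac{g(t)}{U(t)}\Big).
\end{align*}
Thus \eqref{id} yields $n(t-\tau)\ge(1-o(1))g(t)/U(t)^2$. On the other hand, \eqref{nup} gives $n(t)\le n(t-2\tau)\le(1+o(1))g(t)/U(t)^2$. As $n$ is log-convex, $n(t)\ge n(t-\tau)^2/n(t-2\tau)$. Hence $n\sim g/U^2$. This proves \eqref{nplus}, because $n_-$ decays exponentially.

Conversely, assume \eqref{nplus}. Since $g$ is a mixture of exponentials and $(1+z)^{-1}\le(1-e^{-z})/z$, we have $G_{1/t}\le U(t)$. So $n\ge(1-o(1))g/U^2$. If $U(\infty)=\infty$, integration gives $\Pi\ge(1-o(1))/U$. With $r=U(t)/U(t/2)\in[1,2]$ we then get
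$$1=g*\Pi(t)\ge\Pi(t)U(t/2)+\Pi(t/2)\big(U(t)-U(t/2)\big)\ge r^{-1}+r-1-o(1),$$
so $r\to1$. Again this is trivial if $U(\infty)<\infty$. Dropping the second term in \eqref{id}, we obtain
$$\int_0^{t/2}g(s)g(t-s)ds\le(1+o(1))g(t)U(t).$$
The left side is at least $g(t)U(t/2)$, and (C) follows. \qed

\begin{Lem}\label{geo}
Assume {\rm(C)}. Then $T(\infty)=\infty$ and the following hold.
\begin{itemize}
\item[\rm(i)] $U(T(x))\sim S(x)$ as $x\to\infty$.
\item[\rm(ii)] If $\alpha\downarrow0$ and $\limsup S(x)/G_\alpha<1$, then $\alpha T(x)\to0$. Uniformly in $x>a$, $H_\alpha(x)\sim1\wedge(S(x)/G_\alpha)$ as $\alpha\downarrow0$.
\item[\rm(iii)] There are $z=z(x)\in(a,x)$ and integers $k=k(x)$ such that, with $\mu=\mu_{k+1}(z,x)$, as $x\to\infty$,
$$k\to\infty,\qquad S(z)\sim S(x),\qquad\mu\to0,\qquad G_\mu\ge(1-o(1))S(x).$$
\end{itemize}
\end{Lem}

\pf By Lemma \ref{exc}, $g(t)\le U(t)/t$ tends to zero, but not exponentially fast. So $0$ is a non-isolated point of the spectrum of $-\cL$. Functions vanishing near $\infty$ form a core of the Dirichlet form. The min-max principle therefore gives $\mu_j(0,x)\to0$ as $x\to\infty$ for each $j$, and $T(\infty)=\infty$ by \eqref{prod}.

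(i) We have $1\le\psi_\alpha\le e^{\alpha T}$, and $d\psi_\alpha/dS\ge\alpha M(x)$ on $[x,\infty)$. So \eqref{green} gives
$$S(x)e^{-2\alpha T(x)}\le G_\alpha\le S(x)+\frac{\psi_\alpha(a)}{\alpha M(x)}.$$
Take $\alpha=c/T(x)$ and use $T(x)-T(a)\le S(x)M(x)$. Since $G_\alpha\sim U(T(x))$, all limit points of $U(T(x))/S(x)$ lie in $[e^{-2c},1+1/c]$. This holds for every $c>0$.

(ii) If $\alpha T(x)\ge c>0$ along a sequence, then $x\to\infty$ and $S(x)\sim U(T(x))\ge U(c/\alpha)\sim G_\alpha$. This proves the first claim. With \eqref{H} it gives the second in the range $S(x)\le(1-\e)G_\alpha$. The rest follows because $H_\alpha$ is increasing and at most $1$.

(iii) Fix $k$ and $\e\in(0,1)$, and define $z$ by $S(z)=(1-\e)S(x)$. By a diagonal argument it suffices to show that $\mu=\mu_k(z,x)$ satisfies $\mu\to0$ and $G_\mu\ge(1-o(1))S(z)$.

Let $S(\infty)<\infty$. Then $z$ stays bounded, so $\mu_1(0,z)$ stays away from zero. Vanishing at $z$ is one linear constraint, so the $k$-th eigenvalue of $(0,z)\cup(z,x)$ is at most $\mu_{k+1}(0,x)$. Hence $\mu\to0$, and $G_\mu\to S(\infty)$.

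Let $S(\infty)=\infty$. Cut $[z,x]$ into $4k$ intervals of equal $S$-length $d$, and group them into $k$ consecutive blocks with division points $y_0<\dots<y_4$. By (i) and the slow variation of $U$, $T(y_3)/T(y_2)\to\infty$ in each block. So for large $x$,
$$d\cdot m((y_1,y_3))\ge T(y_3)-2T(y_2)+T(y_1)\ge T(z).$$
Take the function equal to $1$ on $[y_1,y_3]$, zero outside $(y_0,y_4)$, and linear in $S$ in between. Its energy is $2/d$, so its Rayleigh quotient is at most $2/T(z)$. The $k$ blocks give $\mu\le2/T(z)$, and $G_{2/T(z)}\sim S(z)$ by (i). \qed

\begin{Lem}\label{near}
Assume {\rm(C)}. Let $t\to\infty$, and let $\tau\le t/4$ satisfy $g(t-\tau)\sim g(t)$. Then, uniformly for $a<y\le x$ with $2T(x)\le\tau$,
$$p_t(x,y)\sim p_t(x,a)\sim g(t),\qquad\partial_t\log p_t(x,a)=O(1/\tau),$$
$$q(x,t)\sim S(x)\,n_+(t),\qquad p^a_t(x,y)\sim S(x)S(y)\,n_+(t).$$
\end{Lem}

\pf By \eqref{prod}, both $\psi_{-\mu}(x)\psi_{-\mu}(y)$ and $\chi_{-\mu}(x)\chi_{-\mu}(y)/S(x)S(y)$ differ from $1$ by at most $e^{\mu\tau}-1$. So by \eqref{spec} and Lemma \ref{exc},
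$$\Big|\frac{p_t^a(x,y)}{S(x)S(y)}-n_+(t)\Big|\le n_+(t-\tau)-n_+(t)=o(n_+(t)).$$
Letting $y\downarrow a$ gives the claim for $q$.

For the remaining claims we allow $x$ and $y$ to equal $a$. Choose $\delta>0$ such that $\psi_{-\mu}(a)^2\ge1/2$ for $\mu\le\delta$. In \eqref{spec}, the range $\mu\le\delta$ contributes at most $4(g(t-\tau)-g(t))$ to $|p_t(x,y)-g(t)|$. Since $\mu|\psi_{-\mu}(x)|\le2e^{\mu\tau}/\tau$, it contributes at most $3g(t-\tau)/\tau$ to $|\partial_tp_t(x,a)|$.

For $\mu>\delta$ and $t\ge1$ we have $(1+\mu)e^{-\mu t}\le Ce^{-\delta t/2}/(\mu+1/t)$. By the Cauchy--Schwarz inequality and \eqref{green}, this range contributes to either quantity at most
$$Ce^{-\delta t/2}\sup_{a\le y\le x}G_{1/t}(y,y)\le Ce^{-\delta t/2}e^{2T(x)/t}G_{1/t}=o(g(t)/t).$$
\qed

The last lemma needs no assumption. It uses the path-switching argument of Karlin and McGregor \cite{KM}.

\begin{Lem}\label{mono}
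The ratio $p_t(y,a)/q(y,t)$ is non-increasing in $y>a$. The ratio $p^a_t(x,y)/p_t(x,y)$ is non-decreasing in $y>a$.
\end{Lem}

\pf Run independent copies $Y,Y'$ of $X$ from $a<y<y'$. Exchanging the paths after their first meeting preserves the joint law. If $Y'$ reaches $a$ while $Y$ is alive and has not yet done so, then the paths meet before either reaches $a$.

Apply this to the event that the passage time of $Y'$ lies in a given interval and that of $Y$ in a later one. We get $q(y',s)q(y,t)\le q(y,s)q(y',t)$ for $s<t$. Integration against $g(t-s)ds$ proves the first claim.

Next apply it to the event that both paths are near $x$ at time $t$ and only $Y'$ has visited $a$. We get
$$p^a_t(y,x)\,(p_t-p^a_t)(y',x)\le p^a_t(y',x)\,(p_t-p^a_t)(y,x),$$
which is the second claim. \qed

\noindent{\bf 3.2. Sufficiency.} Assume (C), and take a sequence of triples $(x,y,t)$ with $a<y\le x$ and $x\vee t\to\infty$. It suffices to prove \eqref{F1} and \eqref{F2} along a subsequence, and we pass to subsequences freely. From now on $\la=\la(x,t)$.

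Put $V=G_{1/t}$ and suppose $S(x)/V\to\xi\in[0,\infty]$. Note that $V$ increases to $S(\infty)$ as $t\to\infty$. Hence $\xi<1$ forces $t\to\infty$, and $\xi\ge1$ forces $x\to\infty$.

\medskip
{\it Part 1: the case $\xi<1$.} Take $\tau$ from \eqref{tau}. Since $G_{1/\tau}\sim V$, Lemma \ref{geo}(ii) gives $T(x)=o(\tau)$, and Lemma \ref{near} applies. It shows that $1/t\le\la\le C/\tau$. Hence
$$G_\la\sim V,\qquad H_\la(x)\sim S(x)/V,\qquad H_\la(y)\sim S(y)/V.$$
Both formulae now follow from Lemma \ref{near} and \eqref{nplus}.

\medskip
{\it Part 2: formula \eqref{F1} for $\xi\ge1$.} Take $z,k,\mu$ from Lemma \ref{geo}(iii) and put $\eta=\mu\vee t^{-1}$. Then $G_\eta\sim V$. Also
\begin{equation}\label{Hz}
H_{1/t}(z)\to1 .
\end{equation}
If $t\to\infty$, this is Lemma \ref{geo}(ii). If $1/t\ge c>0$, it follows from $1-H_c(z)\le\psi_c(a)/\psi_c(z)$ and $\psi_c(z)\ge cT(z)\to\infty$. Thus $H_\la(x)\to1$, and we must show that $p_t(x,a)/q(x,t)\sim G_\la$. Put $\ell=\partial_t\log q(x,t)$. There are two cases.

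{\it Case A: $\ell\le2\eta$.} Inequality \eqref{low} with $u=q(x,\cdot)$, $\theta=2\eta$ and $s=t$ gives $4\eta t\ge\sqrt k$. So eventually $\eta=\mu$, whence $\eta\to0$ and $t\to\infty$. Lemma \ref{cm} with $\theta=2\eta$ gives $\la\le3\eta$ eventually, so that $G_\la\sim V$. It also gives
$$p_t(x,a)/q(x,t)\ge(1-o(1))G_{2\eta}\sim V.$$
For the opposite bound define $x'<x$ by $S(x')=(1-\e)V$. By Lemma \ref{mono} and Part 1,
$$p_t(x,a)/q(x,t)\le p_t(x',a)/q(x',t)\sim V/(1-\e).$$
Since $\e$ is arbitrary, \eqref{F1} holds.

{\it Case B: $\ell>2\eta$.} By \eqref{up} and Lemma \ref{cm}, $\la=\partial_t\log p_t(x,a)\ge\ell$ and $\la\sim\ell$. Theorem \ref{univ} applies with $N\ge k+1\to\infty$ and gives \eqref{F1}.

\medskip
{\it Part 3: formula \eqref{F2} for $\xi\ge1$.} We must show that
\begin{equation}\label{B}
p^a_t(x,y)/p_t(x,y)\sim H_\la(y).
\end{equation}
Both sides are non-decreasing in $y$ and at most $1$, and $H_\la$ is continuous with $H_\la(a+)=0$. So it suffices to treat the case $H_\la(y)\le1-\e$ for each fixed $\e>0$. By \eqref{Hz}, eventually $y<z$, and so $\mu_{k+1}(y,x)\le\eta$. Let $f$ and $\ell_y$ be as in Section 2. Since $q(x,\cdot)=f*q(y,\cdot)$, inequality \eqref{up} gives $\ell_y(t)\le\ell\vee0$.

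{\it Case A.} Let $u$ be $p_\cdot(x,y)$ or $p^a_\cdot(x,y)$. By Lemma \ref{cm}, eventually $u'(t)\le3\eta u(t)$. Lemma \ref{shape}(ii) then gives
$$e^{-3\eta s}(1-36\eta^2s^2/k)_+\le u(t-s)/u(t)\le e^{\eta s}\qquad(s\ge0).$$
Hence $E[u(t-\zeta)]\sim u(t)$ for any random variables $\zeta\ge0$ with $E[e^{\eta\zeta}]\to1$.

Since $G_\la\sim G_\eta$, Lemma \ref{geo}(ii) gives $H_\la(y)\sim S(y)/G_\la$ and $\eta T(y)\to0$. So by \eqref{prod},
$$E[e^{\eta\zeta_y}]=\frac{S(y)}{\chi_{-\eta}(y)}\to1,\qquad E_a[e^{\eta\sigma_y}]=\frac{\psi_{-\eta}(a)}{\psi_{-\eta}(y)}\to1 .$$
From \eqref{fact} we obtain $p^a_t(x,y)\sim S(y)q(x,t)$. From $p_t(a,x)=E_a[p_{t-\sigma_y}(y,x)]$ we obtain $p_t(x,y)\sim p_t(x,a)$. Together with Part 2 these give \eqref{B}.

{\it Case B.} Put $\theta=\ell_y(t)\vee\eta$. Then $\theta\le\ell\le\la$, so $\phi_\theta(y)\ge1-H_\la(y)\ge\e$. We claim that $\theta\sim\ell$.

Since $f(0)=0$, the function $\ell_y$ is unbounded above near $0$. So $\ell_y(t_0)=\theta$ for some $t_0\le t$. Apply \eqref{up} and \eqref{low} at $t_0$ in the convolution $q(x,\cdot)=f*q(y,\cdot)$, and use $r^2e^{-r}\le1$ for $r\ge0$. This gives
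$$q(x,t_0)\le f(t_0)\phi_\theta(y),\qquad q(x,t_0-1/\theta)\ge f(t_0)\big(e^{-1}\phi_\theta(y)-4/k\big).$$
By Lemma \ref{shape}(i), the logarithmic derivative of $q(x,\cdot)$ is at least $\ell$ on $(0,t]$. Therefore $e^{-\ell/\theta}\ge e^{-1}-4/(k\e)$, which proves the claim.

As $\ell>2\eta$, it follows that eventually $\theta=\ell_y(t)$, and $\theta\sim\la$. By \eqref{conv}, \eqref{up} and Lemma \ref{cm}, the left side of \eqref{B} is asymptotic to $G^a_\theta(y,y)/G_\theta(y,y)=H_\theta(y)$. By \eqref{ratio} this is asymptotic to $H_\la(y)$. Thus (a) implies (c) and (d).

\medskip
\noindent{\bf 3.3. Necessity.} Divide \eqref{F2} by $S(y)$ and let $y\downarrow a$. By \eqref{spec} and \eqref{H}, this shows that (d) implies (c). Clearly (c) implies (b).

Assume (b), and let $\mu_0=\min\operatorname{supp}\rho$. Since $\mu_0<\mu_1(0,x)$, both $\psi_{-\mu}(x)$ and $\psi_{-\mu}(a)$ are positive for $\mu$ near $\mu_0$. So \eqref{spec} gives, as $t\to\infty$,
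$$\frac{g(t-s)}{g(t)}\to e^{\mu_0s},\qquad\frac{p_t(x,a)}{g(t)}\to\frac{\psi_{-\mu_0}(x)}{\psi_{-\mu_0}(a)}\in(0,1].$$
It also shows that the positive part of $\partial_t\log p_t(x,a)$ is exponentially small. Hence $\la=1/t$ for large $t$.

Suppose $\mu_0>0$. Then $G_0<\infty$, and (b) says that $q(x,t)/p_t(x,a)\to H_0(x)/G_0>0$. Divide
$$p_t(x,a)=\int_0^{t/2}q(x,t-s)g(s)ds+\int_0^{t/2}q(x,s)g(t-s)ds$$
by its left side. Fatou's lemma gives the contradiction
$$1\ge\frac{H_0(x)}{G_0}\int_0^\infty e^{\mu_0s}g(s)ds+P_x[\sigma_a<\infty]>H_0(x)+P_x[\sigma_a<\infty]=1 .$$

So $\mu_0=0$. By \eqref{H}, statement (b) now reads $q(x,t)\sim S(x)g(t)/G_{1/t}^2$. As $G_{1/t}=O(t)$, the right side does not decay exponentially. Hence $0\in\operatorname{supp}\rho_+$, and \eqref{spec} gives $q(x,t)\sim S(x)n_+(t)$. This proves \eqref{nplus}, and (a) follows from Lemma \ref{exc}. \qed

\section{Diffusions with Bessel-like coefficients}

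\noindent{\it Proof of Corollary \ref{coef}.} (i) We first show that $g(t)\asymp1/W(t)$ for large $t$.

If $T(x)=1/2r$, then \eqref{prod} gives $\psi_{-\mu}\ge1/2$ on $(0,x]$ for $\mu\le r$. Parseval's identity for the indicator of $(0,x]$ then yields $\rho([0,r])\le4/W(1/2r)$. By dyadic summation and doubling,
$$g(t)\le C\int_{[0,1]}e^{-\mu t}\rho(d\mu)+e^{1-t}g(1)\le C/W(t).$$
If $T(x)=6t$ and $t$ is large, then $P_a[\sigma_x\le t]\le e\,\psi_{1/t}(a)/\psi_{1/t}(x)\le1/2$. The Cauchy--Schwarz inequality gives $g(2t)=\int p_t(a,y)^2m(dy)\ge1/(4W(6t))$. This proves the two-sided bound.

It follows that $g(t/2)\le Cg(t)$, and by convexity
\begin{equation}\label{Ds}
g(t-s)/g(t)-1\le Cs/t\qquad(0\le s\le t/2).
\end{equation}
If $tg(t)=o(U(t))$, then $U$ is slowly varying and \eqref{Ds} gives \eqref{om}, so (C) holds. Conversely, (C) implies $tg(t)\le2(U(t)-U(t/2))=o(U(t))$. The same bound applies when $X$ is transient. Finally, $U(T(x))\asymp\int_a^xdT/M=S(x)$ for large $x$. So $tg(t)=o(U(t))$ is equivalent to $T=o(SM)$.

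(ii) Put $w=\exp(2\int_a^xb)$, so that $S'=1/w$ and $dm=2w\,dx$. For large $x$ we have $(xw)'\asymp w$ and $w(2x)\asymp w(x)$. Hence $M\asymp xw$ and $T\asymp x^2$, and (i) gives the criterion. If $\liminf2xb\ge1$, then for each $\e>0$ we have $w(y)\le w(x)(y/x)^{1-\e}$ for large $y\le x$. So $S(x)\ge(1-o(1))xS'(x)/\e$. \qed

\noindent{\it Proof of Theorem \ref{expl}.} The function $w$ is regularly varying with index $2\nu+1$. If $\nu<0$, take the $h$-transform on $[a,\infty)$ with $h=1+S$. It replaces $b,w,S,q$ by $b+h'/h$, $h^2w$, $S/h$, $q/h$. By Karamata's theorem $xh'/h\to-2\nu$, so $\nu$ is replaced by $-\nu$. Neither $\Lambda$ nor the validity of \eqref{F3} is affected.

We may therefore assume $\nu\ge0$. Extend $b$ to $[0,a]$ as a constant and let the origin be reflecting. Then (C) holds by Corollary \ref{coef}. Since $T\asymp x^2$, Lemma \ref{geo}(i) shows that $S$ is slowly varying and that $G_{v^2/2}\sim S(1/v)$ as $v\downarrow0$. Write $\varphi(x,v)=\phi_{v^2/2}(x)$.

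\medskip
{\it Part 1: the Laplace transform.} We start with an estimate of Liouville--Green type. The function $R=-\partial_x\log\varphi$ is positive and solves $R'=R^2-2bR-v^2$. Let $|b(x)|\le B/x$. If $R(x)>v+2B/x$ at some point, then $R$ blows up further to the right. If $R(x)<v-2B/x$, then $R$ becomes negative. Both are impossible, so $r=R-v$ satisfies $|r|\le2B/x$. Now
$$\partial_x\log\big(\varphi\sqrt w\,e^{vx}\big)=b-r=-\frac{r'-r^2+2br}{2v}.$$
Integrating over $[x,\infty)$, we see that $\Lambda$ exists, is positive and continuous, and satisfies
\begin{equation}\label{wkb}
\varphi(x,v)=\frac{\Lambda(v)e^{-vx}}{v\sqrt{w(x)}}\,e^{O(1/vx)}\qquad(x\ge a,\ v>0).
\end{equation}

Next write $\psi_\alpha=\sum_j\alpha^jT_j$, where $T_0=1$ and $T_j(x)=\int_0^xdS(y)\int_0^yT_{j-1}dm$. By \eqref{prod}, $T_j\le T^j/j!$. By Karamata's theorem and induction,
$$T_j(x)\sim\frac{\Gamma(\nu+1)\,x^{2j}}{2^jj!\,\Gamma(\nu+j+1)}.$$
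Hence $\psi_{v^2/2}(x)\to\Gamma(\nu+1)(2/\xi)^\nu I_\nu(\xi)$ as $v\to0$ and $vx\to\xi\in(0,\infty)$. Insert this in \eqref{green}. Dominated convergence applies because $\psi_\alpha\ge\alpha T$ and $w$ is eventually increasing. With $K_\nu(\xi)=I_\nu(\xi)\int_\xi^\infty ds/(sI_\nu(s)^2)$ we obtain
\begin{equation}\label{par}
\varphi(x,v)\sim\frac{2c_\nu\,\xi^{-\nu}K_\nu(\xi)}{v\,w(1/v)\,S(1/v)}\qquad(v\to0,\ vx\to\xi).
\end{equation}
Comparing \eqref{par} with \eqref{wkb} and letting $\xi\to\infty$ proves \eqref{La0}.

Put $A(v)=\Lambda(v)e^{-av}/v$. It is regularly varying at $0$, and it tends to $1$ at $\infty$ by \eqref{wkb} with $x=a$. Therefore $A(v')\sim A(v)$ whenever $v'\sim v$.

\medskip
{\it Part 2: the case $x/\sqrt t\to\infty$.} We use exponential tilting. Put $d=x-a$, $v=d/t+1/\sqrt t$ and $s_0=\sqrt{d/v^3}$. Then $v\sim x/t$, $vd\to\infty$ and $s_0\sim\sqrt t/v$. Let $Z$ have the density $e^{-v^2s/2}q(x,s)/\varphi(x,v)$. For fixed real $c$ and $v'=\sqrt{v^2+2c/s_0}\sim v$, formula \eqref{wkb} gives
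$$E\big[e^{-c(Z-d/v)/s_0}\big]\sim\exp\Big\{\frac{cd}{vs_0}-(v'-v)d\Big\}\longrightarrow e^{c^2/2}.$$
So $(Z-d/v)/s_0$ converges in law to a standard normal variable.

Its density is unimodal by Lemma \ref{shape}, and the modes must tend to $0$. The distribution functions are convex to the left of the modes and concave to the right, so the densities converge locally uniformly away from $0$. Since $(t-d/v)/s_0\to1$ and $v^2t/2-vd=\frac12-d^2/2t$, we get
$$q(x,t)\sim\varphi(x,v)\,e^{v^2t/2}\,\frac{e^{-1/2}}{\sqrt{2\pi}\,s_0}\sim\frac xt\,A\Big(\frac xt\Big)\frac{e^{-d^2/2t}}{\sqrt{2\pi t\,w(x)}}.$$
This is \eqref{F3}.

\medskip
{\it Part 3: the case $x/\sqrt t\to\xi\in(0,\infty)$.} Put $Q(s)=\sqrt t\,w(\sqrt t)S(\sqrt t)\,q(x,ts)$. By \eqref{par}, for each $c>0$,
$$\hat Q(c)\to2c_\nu\Big(\frac{\sqrt{2c}}\xi\Big)^\nu K_\nu(\xi\sqrt{2c})=c_\nu\int_0^\infty e^{-cs}s^{-\nu-1}e^{-\xi^2/2s}ds.$$
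So the measures $Q(s)ds$ converge vaguely. A test function on $[x/2,x]$ shows that $\mu_1(a,x)=O(1/t)$. By Lemma \ref{shape}(ii), $e^{Cs}Q(s)$ is then non-decreasing for some $C$, and hence $Q$ converges pointwise. At $s=1$ this gives
\begin{equation}\label{mid}
q(x,t)\sim\frac{c_\nu\,e^{-x^2/2t}}{\sqrt t\,w(\sqrt t)\,S(\sqrt t)}.
\end{equation}
By \eqref{La0} and $w(\bar x)w(t/\bar x)\sim w(\sqrt t)^2$, this is \eqref{F3}.

\medskip
{\it Part 4: the case $x=o(\sqrt t)$.} By \eqref{Ds}, Lemma \ref{near} applies with $\tau=2T(x)=o(t)$. It gives $q(x,t)\sim S(x)n_+(t)$. By a diagonal argument, \eqref{mid} remains true along some $x_t=o(\sqrt t)$ with $S(x_t)\sim S(\sqrt t)$. Comparing the two relations along $x_t$, we find
$$n_+(t)\sim\frac{c_\nu}{\sqrt t\,w(\sqrt t)\,S(\sqrt t)^2}.$$
With \eqref{La0} this gives \eqref{F3} again. Every sequence with $x\vee t\to\infty$ has a subsequence covered by one of Parts 2--4, which proves the theorem. \qed

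\end{document}
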